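\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar b}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\stc}{sc}

\begin{document}

\title[The cost of one added transition]{The Cost of One Added Transition\\ in a Random Deterministic Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a uniform random deterministic automaton with $n$ states and add one random transition. Carayol, Duchon, Koechlin and Nicaud proved that, for every $d$, the resulting language has state complexity at least $n^d$ with probability bounded away from zero. They asked whether this holds with high probability once the added transition is accessible, whether it holds with a single final state, and whether the growth is exponential. We answer the three questions. With high probability, if the added transition is accessible and the giant component contains a final and a non-final state, then the state complexity is $\exp(n^{1/2+o(1)})$. The typical state complexity is therefore not exponential; we show that its expectation is. The upper bound follows from a result of independent interest: with high probability, every word $w$ of length at most $\sqrt n$ has rank at most $n^{1+o(1)}/|w|$.
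\end{abstract}

\maketitle

\section{Introduction}

The subset construction~\cite{RS59} turns a non-deterministic automaton with $n$ states into a deterministic one with at most $2^n$ states. One non-deterministic choice is enough to come close to this bound. The language $\Sigma^*a\Sigma^{n-2}$ is the usual example: its \emph{state complexity}, the size of its minimal deterministic automaton, is $2^{n-1}$. This article determines what such a choice costs in a typical automaton.

The model is that of Carayol, Duchon, Koechlin and Nicaud~\cite{CDKN25}. Over a fixed alphabet with at least two letters, draw a complete deterministic transition function on $n$ states uniformly at random. Draw three independent uniform states $i_0$, $p$ and $q$, make $i_0$ initial, and add the transition $p\xrightarrow{a}q$. In~\cite{CDKN25} each state is final independently with a probability $f_n$ such that $f_n$ and $1-f_n$ are in $\Omega(1/\sqrt n)$. The main theorem there is that, for every $d$, the state complexity exceeds $n^d$ with probability at least some $c_d>0$. The expected state complexity is thus super-polynomial. Three problems are left open in that article:
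\begin{enumerate}
\item Does the explosion occur with high probability, given that $p$ is accessible?
\item Does it occur when there is only one final state?
\item Is the state complexity exponential?
\end{enumerate}

Our main result is that, with high probability, the state complexity lies between
\[
\exp\big(\sqrt n/\log^7 n\big)\qquad\text{and}\qquad \exp\big(n^{1/2+o(1)}\big),
\]
as soon as $p$ is accessible and the giant strongly connected component contains both a final and a non-final state. The set of final states is otherwise arbitrary. The first two questions thus have a positive answer, and the third has a negative one. For the \emph{expected} state complexity the third answer is reversed: it is $2^{\Theta(n)}$, because of a rare family of automata.

\medskip
\noindent\textbf{Related work.}
To our knowledge, the theorem of~\cite{CDKN25} was the best lower bound in this model, and no sub-exponential upper bound was known. We borrow two ideas from its proof: reading a short cycle through $p$ repeatedly to create new elements in the current subset, and then collecting these elements on the cycles of the letter $b$. The coprimality and primitivity arguments of~\cite{CDKN25} are not used.

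The graph of a random automaton is well understood. Grusho~\cite{Gru73} found its giant component, Cai and Devroye~\cite{CD17} described what lies outside it, and Addario-Berry, Balle and Perarnau~\cite{ABP20} determined its diameter. These are the only results on random automata that we quote.

The action of words on a random automaton has mostly been studied for synchronization~\cite{Nic16,CP23,Mar23}, where one looks for a single word of small rank. From Nicaud~\cite{Nic16} we take the idea of applying a large power of a letter to obtain random mappings on its cyclic states. Chapuy and Perarnau~\cite{CP26} study the mapping induced by a fixed word, and in particular the size of its image. Our upper bound requires control of all words of length up to $\sqrt n$ at once. We obtain it by the switching method, familiar from random regular graphs~\cite{MW90}.

Determinization has also been analyzed in models with much more non-determinism. De Felice and Nicaud~\cite{DFN14} proved a super-polynomial average lower bound for the mirror of a random automaton, even with a single final state when there are at least three letters. Baburin and Cotterell~\cite{BC26} give upper bounds for dense automata.

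\section{Definitions and notations}

The alphabet $\Sigma$ is fixed. It has $k\geq2$ letters, among which $a$ and $b$. We write $[n]=\{1,\dots,n\}$, and logarithms are natural. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. All inequalities are meant for $n$ large enough. For a word $w=w_1\cdots w_T$ we write $w(s,t]=w_{s+1}\cdots w_t$.

The transition function $\delta:[n]\times\Sigma\to[n]$ is uniformly random. We write $xw$ for the state reached from $x$ by reading $w$ with $\delta$, and $Sw=\{xw:x\in S\}$. An \emph{edge} is a pair $(x,\alpha)\in[n]\times\Sigma$, and its \emph{head} is $x\alpha$. Edges, paths and cycles always refer to $\delta$ alone, and paths may repeat states. We often \emph{expose} edges one at a time; the heads of the unexposed edges then remain independent and uniform. The \emph{rank} of a word is $\rank(w)=|[n]w|$. It is at most the rank of any factor of $w$.

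The automaton $\A$ is obtained by adding the transition $p\xrightarrow{a}q$, the initial state $i_0$ and a set $F$ of final states. The states $p,q,i_0$ are uniform, independent, and independent of the pair $(\delta,F)$. Unless stated otherwise, we assume nothing else about $F$, which may depend on $\delta$.

The \emph{powerset automaton} has the subsets of $[n]$ as states. Its transition function is $\gamma(S,\alpha)=S\alpha\cup\{q\}$ if $\alpha=a$ and $p\in S$, and $\gamma(S,\alpha)=S\alpha$ otherwise. Let $\Lang_S=\{w:\gamma(S,w)\cap F\neq\emptyset\}$ and $\Lang_x=\Lang_{\{x\}}$, so that $\Lang_S=\bigcup_{x\in S}\Lang_x$. The state complexity $\stc(\A)$ is the number of distinct languages $\Lang_S$, where $S$ ranges over the sets accessible from $\{i_0\}$.

Let $\nu_k$ be the positive solution of $1-\nu=\exp(-k\nu)$; for instance $\nu_2\approx0.797$.

\begin{thm}[\cite{Gru73}, {\cite[Theorems~1 and~3]{CD17}}, \cite{ABP20}]\label{thm:known}
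There is an integer $D=\Theta(\log n)$ such that the following hold w.h.p.
\begin{enumerate}
\item There is a strongly connected component $G$, the \emph{giant}, which no edge leaves and which is reachable from every state. Moreover $|G|=(\nu_k+o(1))n$.
\item Every state reaches at most $D$ states outside $G$.
\item If a state is reachable from another, it is reachable by a path of length less than $D$.
\end{enumerate}
\end{thm}

In particular, w.h.p.\ $p$ is accessible from $i_0$ if and only if $p\in G$.

\section{Main statement and proof outline}

\begin{thm}\label{thm:main}
For every $\eps>0$, the following hold with high probability.
\begin{enumerate}
\item The powerset automaton of $\A$ has at most $\exp(n^{1/2+\eps})$ accessible states. In particular $\stc(\A)\leq\exp(n^{1/2+\eps})$.
\item If $p$ is accessible from $i_0$, and $G$ contains both a final and a non-final state, then $\stc(\A)\geq\exp(\sqrt n/\log^7n)$.
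\end{enumerate}
\end{thm}

The first item is derived from a statement about deterministic automata only.

\begin{thm}\label{thm:rank}
For every $\eps>0$, with high probability every non-empty word $w$ satisfies
\[
\rank(w)\leq \frac{n^{1+\eps}}{\min(|w|,\sqrt n)}.
\]
\end{thm}

The expectation is much larger than the typical value.

\begin{thm}\label{thm:mean}
Suppose that $F$ is independent of $\delta$, and that $\proba(\emptyset\neq F\neq[n])$ is bounded away from zero. Then $\E[\stc(\A)]=2^{\Theta(n)}$.
\end{thm}

The proof of Theorem~\ref{thm:main} goes as follows. Let $Y$ be the set of states that lie on a $b$-cycle; it has about $\sqrt n$ elements.
\begin{enumerate}
\item In Section~\ref{sec:separate} we show that \emph{all} subsets of $Y$ are pairwise non-equivalent. For each $x\in Y$ we build a word that merges $Y\setminus\{x\}$ into one state, two states at a time, and keeps $x$ apart.
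\item In Section~\ref{sec:reach} we reach many subsets of $Y$. There are two short cycles through $p$, one that triggers the added transition and one that does not. We read about $\sqrt n/\log^6 n$ of them, and show that the sequence of choices can almost be recovered from the resulting set.
\item In Section~\ref{sec:rank} we prove Theorem~\ref{thm:rank}. If a word has too large a rank, then few of its paths merge. There are then many more ways to create a merge by redirecting an edge than to destroy one, so this situation is unlikely. The difficulty is to find edges whose redirection disturbs few paths, even when the word is nearly periodic.
\item Section~\ref{sec:final} assembles the pieces. An accessible set is determined by the last $\lceil\sqrt n\,\rceil$ letters read, a subset of their image, and the times at which the added transition was used while reading them.
\end{enumerate}

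The probability of an explosion can now be computed in the limit.

\begin{cor}
Fix $\eps>0$, and consider the event $\exp(\sqrt n/\log^7n)\leq\stc(\A)\leq\exp(n^{1/2+\eps})$.
\begin{enumerate}
\item If each state is final independently with probability $f_n$, where $nf_n(1-f_n)\to\infty$, then the probability of this event tends to $\nu_k$.
\item If there is one final state, chosen uniformly and independently, then it tends to $\nu_k^2$.
\end{enumerate}
In both cases, w.h.p.\ either the event holds or $\stc(\A)\leq n$.
\end{cor}

\begin{proof}
The state $p$ is accessible with probability $\nu_k+o(1)$, and $\stc(\A)\leq n$ when it is not. In the first case, $G$ contains both kinds of states w.h.p. In the second case, the final state lies in $G$ with probability $\nu_k+o(1)$, asymptotically independently of the accessibility of $p$. When it lies outside $G$, w.h.p.\ it is reachable from neither $i_0$ nor $q$, and the language is empty. Theorem~\ref{thm:main} concludes the proof.
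\end{proof}

\section{Separating the subsets of the $b$-cycles}\label{sec:separate}

Let $\bb$ denote the word $b^{n!}$. It maps $[n]$ onto $Y$ and fixes every state of $Y$. The \emph{weight} of $y\in Y$ is $\pi(y)=|\{x:x\bb=y\}|/n$. Thus $\pi$ is the distribution of $x\bb$ for a uniform state $x$. This section proves the following statement.

\begin{prop}\label{pro:separate}
With high probability, if $G$ contains both a final and a non-final state, then the languages $\Lang_S$, for $S\subseteq Y$, are pairwise distinct.
\end{prop}

\subsection{The action of the letter $b$}

\begin{lem}\label{lm:weight}
Expose the $b$-orbit of a state $x$, possibly with some $b$-cycles disjoint from it. If the orbit ends in a cycle of length $l$, then the conditional expectation of $\pi(x\bb)$ is at most $2/l$.
\end{lem}

\begin{proof}
Let $\Omega$ be the orbit, and follow the $b$-orbit of a uniform state $x'$. Given that it first meets $\Omega$ after $j$ steps, it does so at a uniform state $z\in\Omega$, and $x'\bb=zb^{n!-j}$. At most $\lceil|\Omega|/l\rceil\leq2|\Omega|/l$ choices of $z$ give $x\bb$.
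\end{proof}

\begin{lem}\label{lm:b}
With high probability $\sum_y\pi(y)^2\leq\log^2n/\sqrt n$. Moreover, for every $\eta>0$ there is a constant $\omega$ such that, with probability at least $1-\eta$:
\begin{enumerate}
\item[(B1)] $|Y|\leq\omega\sqrt n$;
\item[(B2)] some $b$-cycle $C$ of length at least $\sqrt n/\omega$ contains a set $C'$ such that $\pi(C')\geq1/\omega$ and $\pi(y)\leq\omega/\sqrt n$ for all $y\in C'$;
\item[(B3)] at most $n^{1/3}$ states lie on $b$-cycles of length at most $n^{1/4}$, and no state has more than $\log n$ preimages under $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be uniform. For $l\leq j$, its orbit has $j$ states and a cycle of length $l$ with probability $\frac1n\prod_{i<j}(1-i/n)\leq\frac1n\exp(-j(j-1)/2n)$. Hence each cycle length has probability $O(1/\sqrt n)$, we have $\E|Y|=O(\sqrt n)$, and on average at most one state lies on a cycle of any given length. By Lemma~\ref{lm:weight}, $\E\sum_y\pi(y)^2=\E\,\pi(x\bb)=O(\log n/\sqrt n)$. A given state has $j$ or more preimages with probability at most $1/j!$. Markov's inequality and the union bound give the first assertion, (B1) and (B3).

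Call $y\in Y$ \emph{good} if its cycle has length at least $\sqrt n/\omega_0$ and $\pi(y)\leq\omega_0^2/\sqrt n$. By the above and Lemma~\ref{lm:weight}, $x\bb$ is good with probability $1-O(1/\omega_0)$. So, with probability $1-O(1/\omega_0)$, the good states have total weight at least $1/2$ and $|Y|\leq\omega_0\sqrt n$. The good states then lie on at most $\omega_0^2$ cycles, and (B2) holds with $\omega=2\omega_0^2$.
\end{proof}

\subsection{Merging two states while sparing a third}

Let $J=\lceil\log^3n\rceil$. A \emph{move} is a word $b^ia^j\bb$ with $i\geq0$ and $1\leq j\leq J$. A move \emph{spares} $x\in Y$ if no other state of $Y$ has the same image as $x$.

\begin{lem}\label{lm:moves}
Fix $\omega$, and condition on an action of $b$ that satisfies (B1)--(B3). Then w.h.p.:
\begin{enumerate}
\item[(M0)] $p\notin Ya^j$ for $0\leq j\leq J$, so that moves act deterministically on $Y$ in $\A$;
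\item[(M1)] for all distinct $x,y,y'\in Y$, some move spares $x$ and sends $x,y,y'$ into $C$;
\item[(M2)] for all distinct $x,y,y'\in C$, some move spares $x$ and merges $y$ with $y'$;
\item[(M3)] for all distinct $x,y\in C$, some move $u$ satisfies $yu\in C$ and $xu=yub$;
\item[(M4)] for each letter $\alpha\neq b$, there is $j<J$ such that both $C\alpha^j$ and $C\alpha^{j+1}$ meet $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Constants may depend on $\omega$. Property (M0) holds because $p$ is independent of $\delta$ and $(J+1)|Y|=o(n)$.

Expose the $a$-edges in $J$ stages, stage $j$ exposing those that leave $Ya^{j-1}$. Call $y\in Y$ \emph{clean} at stage $j$ if $ya^{j-1}\neq y'a^i$ for all $(y',i)\neq(y,j-1)$ with $y'\in Y$ and $i<j$. Call the stage \emph{regular} if at most $n^{1/10}$ states are unclean, and none of them lies on a $b$-cycle of length at most $n^{1/4}$. Both notions depend only on the earlier stages. A given $y$ is unclean at some stage with probability $O(J^2|Y|/n)$, as one sees by exposing its path after those of the other states of $Y$. By (B1) and (B3), w.h.p.\ all stages are regular.

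Consider a regular stage $j$, conditioned on the past and on the edges that it exposes for unclean states. Put $\phi(y)=ya^j\bb$. For clean $y$, the values $\phi(y)$ are independent with distribution $\pi$. Let $U=\pi(C'\setminus\phi(Y))$. The unclean states cover a weight $o(1)$ of $C'$, and each state of $C'$ is missed by all clean states with probability at least $(1-\omega/\sqrt n)^{\omega\sqrt n}$. So $\E U\geq2c$ for some constant $c>0$. Changing one value changes $U$ by at most $\omega/\sqrt n$, so $U$ has variance $O(1/\sqrt n)$ by the Efron--Stein inequality. Hence $U\geq c$ with probability $1-o(1)$. We now show that this stage provides any one required move with probability $\Omega(1/\log n)$.

For (M1), regularity gives an $i$ such that $xb^i$, $yb^i$ and $y'b^i$ are clean. Expose all values of $\phi$ except $\phi(xb^i)$. With probability at least $\omega^{-2}-o(1)$, the values at $yb^i$ and $y'b^i$ lie in $C$ and the states of $C'$ not yet covered have weight at least $c$. The last value then falls among these states with probability at least $c$.

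For (M2), choose greedily $\Omega(\sqrt n)$ exponents $i$ such that the triples $(xb^i,yb^i,y'b^i)$ are clean and pairwise disjoint. Expose $\phi$ on their second and third coordinates. Each such pair is merged with probability $\sum_z\pi(z)^2\geq1/|Y|$, so with probability $\Omega(1)$ some pair is merged. Take the first such $i$, expose all remaining values except $\phi(xb^i)$, and conclude as before.

For (M3), note that $x'\bb=z$ implies $x'b\bb=zb$. Therefore $\pi(zb)\geq\pi(z)/\log n$ by (B3). Each of $\Omega(\sqrt n)$ disjoint clean pairs $(xb^i,yb^i)$ succeeds, independently, with probability
\[
\sum_{z\in C}\pi(z)\pi(zb)\geq\frac{\pi(C)^2}{|C|\log n}=\Omega\Big(\frac1{\sqrt n\log n}\Big).
\]

So the probability that all stages are regular and that none provides a given move is $\exp(-\Omega(\log^2n))$. A union bound over the triples proves (M1)--(M3).

Finally, at a regular stage at least $|C|/2$ states of $C$ are clean, so $Ca^j$ meets $C$ with conditional probability $\Omega(1)$. Hence w.h.p.\ this happens at two consecutive stages. The same argument applies to every letter $\alpha\neq b$.
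\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:separate}]
As $\eta$ is arbitrary in Lemma~\ref{lm:b}, we may assume (B1)--(B3) and (M0)--(M4). Fix a state of $C$. It has a path to a final state of $G$, so its language is not empty. It also has a path of length less than $D$ to a non-final state of $G$, chosen as a function of $(\delta,F)$. This path avoids $p$ w.h.p., so its language is not $\Sigma^*$.

Suppose that all states of $C$ have the same language $\Lang$. Then $b^{-1}\Lang=\Lang$. For $\alpha\neq b$, (M0) and (M4) give $(\alpha^j)^{-1}\Lang=\Lang=(\alpha^{j+1})^{-1}\Lang$, hence $\alpha^{-1}\Lang=\Lang$. This forces $\Lang\in\{\emptyset,\Sigma^*\}$, a contradiction. Going around the cycle, we therefore find $y_0\in C$ and a word $z\in\Lang_{y_0b}\setminus\Lang_{y_0}$.

Let $x\in Y$. We apply moves and follow the images of $x$ and of $Y\setminus\{x\}$. While the latter has at least two states, (M1) followed if necessary by (M2) merges two of them and keeps the image of $x$ apart. When only one state remains, (M1), (M3) and a power of $b$ send it to $y_0$ and send the image of $x$ to $y_0b$. Appending $z$ gives a word that belongs to $\Lang_x$ and to no $\Lang_y$ with $y\in Y\setminus\{x\}$. This word belongs to $\Lang_S$ if and only if $x\in S$.
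\end{proof}

\section{Reaching many subsets of the $b$-cycles}\label{sec:reach}

In this section we set
\[
r=\lfloor\sqrt n/\log^6n\rfloor,\qquad \ell=\lceil\log^5n\rceil,\qquad\beta=\log^5n/\sqrt n .
\]
Consider a state $p$ and two words $w_0$ and $w_1=au$ of length at most $D$, where $w_0$ starts with $b$. For $\sigma\in\{0,1\}^{r+\ell}$ and $i\in[r]$, let
\[
w_\sigma=w_{\sigma_1}\cdots w_{\sigma_{r+\ell}},\qquad v_i=u\,w_{\sigma_{i+1}}\cdots w_{\sigma_{r+\ell}}.
\]
A \emph{trial} is a tuple $(q,\sigma,i,j)$ with $q\in[n]$ and $i\neq j$ in $[r]$. It \emph{fails} if the path from $q$ labeled $v_i$ visits $p$, or if $qv_ia\bb=qv_ja\bb$.

We will apply this to words $w_0,w_1$ that depend on $\delta$, so we need an estimate that is uniform in these words.

\begin{lem}\label{lm:trial}
With high probability, for every choice of $(p,w_0,w_1)$, the proportion of trials that fail is at most $\beta$.
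\end{lem}

\begin{proof}
Fix $(p,w_0,w_1)$ and let $\theta$ be this proportion. Let $\mathcal G$ be the event $\sum_y\pi(y)^2\leq\log^2n/\sqrt n$, and let $K=\lceil\log^2n\rceil$. It suffices to prove that
\begin{equation}\label{eq:moment}
\E[\theta^K\mathbf 1_{\mathcal G}]\leq(\beta/2)^K .
\end{equation}
Indeed, this gives $\proba(\theta>\beta,\ \mathcal G)\leq2^{-K}$, there are $n^{O(1)}$ triples $(p,w_0,w_1)$, and $\mathcal G$ holds w.h.p. The left-hand side of~\eqref{eq:moment} is the probability that $\mathcal G$ holds and that $K$ independent uniform trials all fail. All labels have length at most $t=(r+\ell+1)D=O(\sqrt n/\log^5n)$.

\smallskip\noindent\emph{The labels.}
Fix two places in the $K$ words $w_\sigma$, each given by a trial, a block and an offset. Reveal the bits in order. Every block starts with a letter chosen by a fair coin, so the factors of length $\ell-D$ at these two places agree with probability at most $2^{-(\ell/D-2)}$. Hence, except with probability at most $n^{-K}$, all these factors are distinct. Condition on words with this property.

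As $|u|<D$, each word of length $\ell$ now occurs at most twice among the $2K$ labels $v_i,v_j$. Moreover, the two labels of a trial differ within their first $\ell$ letters. Write them $sv_i'$ and $sv_j'$, where $|s|<\ell$ and $v'_i$, $v'_j$ start with different letters.

\smallskip\noindent\emph{The exposure.}
For each trial in turn, draw $q$ and expose three walks: from $q$ along $s$, from $qs$ along $v_i'$, and from $qs$ along $v_j'$. A state is \emph{known} if it is $p$ or has been visited. A step is \emph{fresh} if it exposes an edge, and a fresh step is a \emph{hit} if it lands on a known state. There are at most $2Kt=o(\sqrt n)$ steps, so $\E[2^{\#\text{hits}}]=O(1)$. We give up if the number of hits exceeds $\log^4n$, which has probability at most $n^{-K}$.

Group the consecutive fresh steps of each walk into \emph{runs}, ending a run at each hit. The \emph{marked} states are $p$, the states $q$ drawn so far, the current state, and the first and last states of the runs. A known unmarked state is an inner state of exactly one run, and it has exactly one exposed outgoing edge. Cutting the runs at the marked states gives $O(\log^4n)$ \emph{pieces}.

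A hit at $y$ is \emph{dangerous} if it is one of the last $\ell$ steps of its walk. It is also dangerous if the walk, continued from $y$ along edges already exposed, would meet a marked state (possibly $y$) or make $\ell$ steps. We \emph{abort} a trial if its state $q$ is already known, or at its first dangerous hit.

Before the last $\ell$ steps of a walk, a dangerous target is marked, or is among the last $\ell$ states of a piece, or is followed in its piece by the next $\ell$ letters of the walk. The third case concerns at most two states. So there are $O(\ell\log^4n)$ dangerous targets. Conditionally on the past, a trial is therefore aborted with probability at most
\[
\beta_1=O\Big(\frac{t\ell\log^4n+\ell Kt}{n}\Big)=O\Big(\frac{\log^4n}{\sqrt n}\Big).
\]

Consider a trial that is not aborted. Its first walk makes no hit, so $qs$ is a new state, and it is marked. After each hit of the other two walks, a fresh step occurs within $\ell$ steps and no marked state is met in between. So these walks never visit $p$ or come back to $qs$, and both start with a fresh step. Both end with a fresh step that is not a hit. Thus $qv_i$ and $qv_j$ are two distinct new states. They are marked, so no later walk exposes an edge leaving them.

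Finally, expose all remaining $b$-edges, and then the $a$-edges leaving these endpoints. On $\mathcal G$, the trials that were not aborted fail independently, each with probability at most $\beta_2=\log^2n/\sqrt n$. Summing over the set of aborted trials gives
\[
\E[\theta^K\mathbf 1_{\mathcal G}]\leq2n^{-K}+(\beta_1+\beta_2)^K\leq(\beta/2)^K.\qedhere
\]
\end{proof}

\begin{prop}\label{pro:reach}
With high probability, if $p\in G$, then at least $2^{r/2}$ subsets of $Y$ are accessible from $\{p\}$ in the powerset automaton.
\end{prop}

\begin{proof}
Let $w_0$ and $w_1=au$ be shortest words that fix $p$ and start with $b$ and $a$ respectively. They have length at most $D$, and their paths visit $p$ only at their ends. By Lemma~\ref{lm:trial}, the average number of failing pairs $(i,j)$, over $q$ and $\sigma$, is at most $\beta r^2=o(r)$. Since $q$ is independent of $(\delta,p)$, w.h.p.\ at least half of the words $\sigma$ have fewer than $r/20$ failing pairs. Consider such a $\sigma$.

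No path from $q$ labeled by some $v_i$ visits $p$, since this would make $r-1$ pairs fail. So, while reading the first $r$ blocks of $w_\sigma$ from $\{p\}$, the added transition is used exactly at the start of the blocks $w_1$. Afterwards each letter creates at most one new path. Put $y_i=qv_ia\bb$. The set $S_\sigma=\gamma(\{p\},w_\sigma a\bb)\subseteq Y$ therefore consists of the states $y_i$ with $i\leq r$ and $\sigma_i=1$, and of at most $\ell D+2$ other states.

Call $i\in[r]$ \emph{misleading} if $\sigma_i=0$ and $y_i\in S_\sigma$. Fewer than $r/20$ indices $i$ satisfy $y_i=y_j$ for some $j\neq i$. The remaining misleading indices give distinct states among the $\ell D+2$ other ones. So at most $r/10$ indices are misleading.

The state $y_i$ depends only on the bits that follow $\sigma_i$. Hence $\sigma$ can be recovered, from right to left, from $S_\sigma$, its last $\ell$ bits and the set of misleading indices. There are at most $2^{0.47r}$ subsets of $[r]$ of size at most $r/10$. The number of distinct sets $S_\sigma$ is thus at least $2^{r+\ell-1}/2^{\ell+0.47r}\geq2^{r/2}$.
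\end{proof}

\section{The rank of words}\label{sec:rank}

This section proves Theorem~\ref{thm:rank}. Fix $\eps\in(0,1/10)$ and let $\tau=n^{\eps/10}$. Call a word \emph{short} if it is non-empty and has length at most $n^{1/2-\eps}$. Implied constants depend only on $\eps$ and $k$.

\subsection{Diversity and two first-moment estimates}

A periodic word uses the same edges many times, which weakens probabilistic estimates. On the other hand, there are few periodic words. We balance the two effects with a parameter in the spirit of Lempel--Ziv complexity~\cite{LZ76}.

The \emph{diversity} $\kappa(w)$ of a non-empty word is the largest $m$ such that $w$ contains $m$ non-overlapping occurrences of pairwise distinct words of a common length. We have $1\leq\kappa(w)\leq|w|$, and $\kappa(v)\leq\kappa(w)$ for every factor $v$ of $w$. Put $d(w)=\lceil\tau\kappa(w)\rceil$.

\begin{lem}\label{lm:count}
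There are $\exp(O(\kappa\log^2n))$ short words of diversity $\kappa$. Consequently, if each short word $w$ comes with $n^{O(1)}$ events of probability at most $2^{-\lfloor d(w)/2\rfloor}$, then w.h.p.\ none of these events occurs.
\end{lem}

\begin{proof}
For each $j$, cut $w$ into consecutive blocks of length $2^j$ and discard the remainder. There are at most $\kappa$ distinct blocks at each level. Each is a letter or a pair of blocks of the previous level, and $w$ is a product of at most one block per level. So $w$ is described by $O(\kappa\log n)$ integers of size at most $n$. The second assertion is a union bound.
\end{proof}

Given a sequence of paths, traverse them in order. An edge is \emph{closing} if its head has already been visited when the edge is first traversed. The other traversed edges are \emph{tree edges}. They form a forest, even when orientations are ignored, and each state is the head of at most one of them.

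\begin{lem}\label{lm:closing}
There is a constant $c_0$ such that the following holds w.h.p.\ for every short word $w$ and all $\lambda\leq|w|$ and $j\geq1$. Any sequence of $j$ paths, labeled by factors of $w$ of length at most $\lambda$, has at most
\[
\chi(j)=c_0\big(j^2\lambda^2/n+j\log n+\kappa(w)\log^2n\big)
\]
closing edges.
\end{lem}

\begin{proof}
Fix the starting states and the labels. At most $j\lambda$ edges are exposed, and each is closing with conditional probability at most $2j\lambda/n$. So the number $X$ of closing edges satisfies $\E[2^X]\leq\exp(2j^2\lambda^2/n)$. For a given $w$ there are at most $n^{3j}$ choices of starting states and labels. Markov's inequality and Lemma~\ref{lm:count} conclude the proof.
\end{proof}

\begin{lem}\label{lm:loops}
The following holds w.h.p.\ for every short word $w$ and every $t\leq|w|$. Let $Z$ be a set of states. Suppose that each $x\in Z$ comes with a \emph{loop}: a path from $x$ to $x$ that does not visit $x$ in between, labeled by a non-empty suffix of $w(0,t]$. If these loops contain on average at most $\Delta$ states of $Z$, then $|Z|\leq8\max(|w|,d(w)\Delta)$.
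\end{lem}

\begin{proof}
Let $d=d(w)$. We count the sequences of $d$ loops in which the base state of each loop lies on none of the previous loops. There are at most $(n|w|)^d$ choices of base states and labels. When the loops are exposed in order, the last edge of each one must be unexposed, because no exposed edge leads to its base state. It then has the right head with probability $1/n$. So the expected number of sequences is at most $|w|^d$. By Markov's inequality and Lemma~\ref{lm:count}, w.h.p.\ there are at most $(2|w|)^d$ of them, for all $w$ and $t$.

Suppose that $Z$ violates the bound. At least half of its loops contain at most $2\Delta$ states of $Z$. Choosing successively among these loops, we have at least $|Z|/2-2d\Delta>2|w|$ options at each of the $d$ steps. This is a contradiction.
\end{proof}

\subsection{Switching edges}

Let $M\geq128$ be an integer, depending only on $\eps$, so large that
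\[
\xi:=24576\,(5M)^{1-\eps}/M\leq1/96 .
\]
Fix words $u,v$, a letter $\alpha$, and integers $d\geq1$ and $R\geq\tau|u\alpha v|$. Put $\rho=R(5M)^{1-\eps}$. A set $\mathcal E$ of edges labeled $\alpha$ is a \emph{reserve} for $\delta$ if the following holds for every transition function that differs from $\delta$ on at most $d$ edges, all in $\mathcal E$. Here $X=[n]u$, and everything is computed with the modified function.
\begin{enumerate}
\item[(R1)] We have $|X|\leq3R$, $\ |X|-|X\alpha v|\leq2R/M$ and $\rank(v)\leq2\rho$.
\item[(R2)] At least $R/3$ edges $(x,\alpha)\in\mathcal E$ are \emph{available}: some path labeled $u$ ends at $x$ without using $(x,\alpha)$.
\end{enumerate}

\begin{lem}\label{lm:switch}
The probability that $\delta$ has a reserve is at most $2^{-\lfloor d/2\rfloor}$.
\end{lem}

\begin{proof}
For $0\leq j\leq d$, let $\B_j$ be the set of functions obtained from a function that has a reserve by changing at most $j$ edges of this reserve. These sets increase with $j$. It suffices to show that $|\B_j|\leq|\B_{j+2}|/2$ whenever $j+2\leq d$.

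Put $T=|u\alpha v|$, $\theta=n/(8\rho)$ and $\eta=R\theta/(192n)$. Note that $\eta<1/4$ is a constant. For a function in $\B_d$, call $x\in X$ \emph{rich} if $x\alpha v$ has at least $\theta$ preimages under $v$. Call it \emph{paired} if another state of $X$ has the same image under $\alpha v$. By (R1), at most $4R/M$ states are paired. Let $\B_j^+$ be the set of functions in $\B_j$ with more than $R/32$ rich states.

Let $\delta'\in\B_j$ with $j<d$, and fix a reserve that witnesses this. For an edge $f$, let $N_f$ be the set of states whose path labeled $v$ uses $f$. Since $\sum_f|N_f|\leq nT$, at most $T/\eta=o(R)$ edges have $|N_f|>\eta n$. Hence at least $R/4$ available edges have $|N_f|\leq\eta n$.

A \emph{switch} chooses such an edge $f=(x,\alpha)$ and a state $y\notin N_f$, and makes $y$ the head of $f$. The result $\delta''$ belongs to $\B_{j+1}$. In $\delta''$ we still have $x\in X$, the states outside $N_f$ keep their images under $v$, and $x\alpha v=yv$. The function $\delta'$ and the switch are determined by $\delta''$, the state $x$ and the former head of $f$.

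\smallskip\noindent\emph{Creating a paired state.}
Suppose that $\delta'\in\B_j^+$. Its rich states have at least $R/32-2R/M\geq R/64$ distinct images under $\alpha v$. For each image, choose a path labeled $u\alpha v$ that ends there. These paths occupy distinct states at every time, so at most $T$ of them use $f$. At least $R/96$ images remain, and together they have at least $R\theta/96-\eta n=R\theta/192$ preimages under $v$ outside $N_f$.

If $y$ is one of these preimages, then $x$ is paired in $\delta''$. Indeed, the chosen path to $yv$ is unchanged, and it is not at $x$ after reading $u$. Counting these switches from both ends, we get
\[
\frac R4\cdot\frac{R\theta}{192}\,|\B_j^+|\leq\frac{4R}M\,n\,|\B_{j+1}|,\qquad\text{that is,}\qquad|\B_j^+|\leq\xi\,|\B_{j+1}| .
\]

\noindent\emph{Creating a rich state.}
Now let $\delta'\in\B_j$ be arbitrary. Partition $[n]\setminus N_f$ according to the image under $v$. There are at most $2\rho$ classes, so the classes of size less than $\theta$ contain at most $n/4$ states. At least $n/2$ states $y$ lie in the other classes, and each of them makes $x$ rich in $\delta''$. Hence, for $j+2\leq d$,
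\[
\frac R4\cdot\frac n2\,|\B_j|\leq\frac R{32}\,n\,|\B_{j+1}|+3Rn\,|\B_{j+1}^+|\leq\Big(\frac1{32}+3\xi\Big)Rn\,|\B_{j+2}|\leq\frac{Rn}{16}\,|\B_{j+2}|.\qedhere
\]
\end{proof}

\subsection{An extremal word}

We now fix a function $\delta$ that satisfies Lemmas~\ref{lm:closing} and~\ref{lm:loops}. We also assume that $\delta$ has no reserve whenever $u\alpha v$ is a prefix of a short word $w$, $d=d(w)$ and $\tau|w|\leq R\leq n$. By Lemmas~\ref{lm:count} and~\ref{lm:switch}, all this holds w.h.p.

Let $w$ be a short word that maximizes
\[
\Phi(w)=\rank(w)\,|w|^{1-\eps}\,\kappa(w)^{-\eps}.
\]
Write $T=|w|$, $R=\rank(w)$, $\kappa=\kappa(w)$ and $d=d(w)$. \emph{Suppose that $T>40M$ and $R>\sqrt n$.} We will construct a reserve and so reach a contradiction. Our assumptions give
\[
R\geq\tau^{10}T\qquad\text{and}\qquad T^2\leq n/\tau^{20}.
\]

Every non-empty factor $v$ of $w$ satisfies $\Phi(v)\leq\Phi(w)$, $\kappa(v)\leq\kappa$ and $\rank(v)\geq R$. Hence
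\begin{equation}\label{eq:extremal}
\rank(v)\leq R\,(T/|v|)^{1-\eps}\qquad\text{and}\qquad\kappa(v)\geq\kappa\,(|v|/T)^{1/\eps}.
\end{equation}

Let $O_s=[n]w(0,s]$. The size of $O_s$ is non-increasing in $s$. It is at most $2R$ for $s\geq T/2$, and equals $R$ for $s=T$. Put $B=\lfloor T/(4M)\rfloor\geq T/(5M)$. By the pigeonhole principle there are times $t_0\geq T/2$, $t_1=t_0+B$ and $t_2=t_1+B\leq T$ such that
\begin{equation}\label{eq:window}
|O_{t_0}|-|O_{t_2}|\leq R/M .
\end{equation}
By~\eqref{eq:extremal}, we have $\rank(w(t_1,t_2])\leq\rho$ and $\kappa(w(t_0,t_1])=\Omega(\kappa)$.

Choose $R$ paths labeled $w$ with distinct endpoints, and call them \emph{tracks}. They occupy distinct states at every time.

We next measure how much the redirection of an edge can disturb. Let $\lambda=\lceil T\tau^3/\kappa\rceil$ if $\kappa>\tau^4$, and $\lambda=T$ otherwise. In both cases $d\lambda=O(\tau^5T)=o(R)$. The \emph{grid times} are the positive multiples of $\lambda$ smaller than $T$. A \emph{unit} is a pair $(s,x)$, where $s$ is a grid time and
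\[
x\in O_s,\qquad\text{or}\qquad s\geq t_1+\lambda\ \text{ and }\ x\in[n]w(t_1,s].
\]
We view it as the path from $x$ labeled $w(s,\min(s+\lambda,T)]$. By~\eqref{eq:extremal}, the number $N$ of units satisfies
\[
N\leq2\sum_{1\leq j\leq T/\lambda}R\Big(\frac T{j\lambda}\Big)^{1-\eps}=O(RT/\lambda).
\]
A state is \emph{heavy} if it lies on more than $h=R/(d\tau)$ units, and \emph{light} otherwise.

\begin{lem}\label{lm:light}
There is a time $t\in(t_0,t_1]$ at which at most $R/4$ tracks are at heavy states.
\end{lem}

\begin{proof}
If $\kappa\leq\tau^4$ there are no units, so we assume that $\kappa>\tau^4$. Then $\lambda\leq T/2\leq t_0$. From time $\lambda$ on, the grid times cut the tracks into units, which we call \emph{track units}. An edge lies on at most $T$ track units, because at each step at most one track uses it. Put $s_1=\lceil N\tau/h\rceil$. Since $N\geq R$, we have
\begin{equation}\label{eq:sizes}
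N=O(R\kappa/\tau^3),\quad N\lambda=O(RT),\quad s_1\lambda=O(T\kappa\tau^3),\quad N/s_1\leq R/\tau^3 .
\end{equation}

\smallskip\noindent\emph{Step 1: a forest that covers the heavy states.}
Draw independent uniform units $U_1,U_2,\dots$ and an independent uniform integer $s\in[s_1,2s_1)$. As $(1-\tau/j)^j\leq\exp(-\tau)$ for $j>\tau$, the following holds with probability $1-o(1)$:
\begin{equation}\label{eq:cover}
\text{for all $j\leq s$, every state or edge on more than $N\tau/j$ units lies on one of $U_1,\dots,U_j$.}
\end{equation}
For a unit $U$, let $c(U)$ be the number of closing edges of the sequence $U_1,\dots,U_s,U$ that are first traversed by $U$. By Lemma~\ref{lm:closing}, $\E[c(U_{s+1})]\leq\chi(2s_1)/s_1$. We can therefore fix $s$ and $U_1,\dots,U_s$ such that~\eqref{eq:cover} holds and, using~\eqref{eq:sizes},
\[
\sum_Uc(U)\leq\frac{3N\chi(2s_1)}{s_1}=O\Big(\frac{Ns_1\lambda^2}n+N\log n+\frac{N\kappa\log^2n}{s_1}\Big)=o(R\kappa).
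\]
Let $V$ be the set of states of $U_1,\dots,U_s$. It contains all heavy states by~\eqref{eq:cover}, and $|V|=O(s_1\lambda)=o(R\kappa)$.

Let $\nu(U)$ be the number of distinct closing edges of the sequence $U_1,\dots,U_s,U$ that lie on $U$. Consider the closing edges first traversed by some $U_j$ with $j\leq s$ and $2^i\leq j<2^{i+1}$. There are at most $\chi(2^{i+1})$ of them. By~\eqref{eq:cover}, each lies on at most $\min(T,2N\tau/2^i)$ track units. Their total number of incidences with track units is therefore
\[
O\big(N\tau s_1\lambda^2/n+N\tau\log n+T\kappa\log^2n\big)=O(R\kappa/\tau).
\]
There are $O(\log n)$ values of $i$, so
\begin{equation}\label{eq:nu}
\sum_{U\text{ track unit}}\nu(U)=o(R\kappa).
\end{equation}

\smallskip\noindent\emph{Step 2: tracks mostly follow tree edges.}
The interval $(t_0,t_1]$ contains $\Omega(\kappa)$ disjoint time intervals of a common length on which $w$ spells distinct words. At most $T/\lambda=o(\kappa)$ of them straddle a grid time, and we discard these. We call the $m=\Omega(\kappa)$ remaining intervals \emph{phrases}.

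A pair (track, phrase) determines a portion of a track unit $U$. The pair is \emph{straight} if this portion uses only tree edges of $U_1,\dots,U_s,U$. It is \emph{repeating} if the portion ends at a state that $U$ has visited earlier. By Lemma~\ref{lm:loops} with $\Delta=\lambda$, each phrase belongs to at most $8\max(T,d\lambda)=o(R)$ repeating pairs.

Call a step of $U$ a \emph{return} if it uses an edge for the first time in $U$ and arrives at a state that $U$ has already visited. The number of returns is the cyclomatic number of the graph formed by $U$. It is at most $\nu(U)$, because the tree edges form a forest.

Take two consecutive phrases within $U$, such that the first pair is not repeating and the second is not straight. Between the ends of these phrases, $U$ starts from a state that is new to it and traverses a closing edge. Either $U$ traverses this edge for the first time, or it makes a return on the way. So the number of non-straight pairs in $U$ is at most $2\nu(U)+1$ plus the number of repeating pairs in $U$. By~\eqref{eq:sizes} and~\eqref{eq:nu}, there are $o(Rm)$ non-straight pairs in total.

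\smallskip\noindent\emph{Step 3: straight pairs end at distinct states of $V$.}
A tree edge whose head is in $V$ is a tree edge of $U_1,\dots,U_s$. It is determined by its head, and it starts in $V$. Hence, if a straight pair ends in $V$, its endpoint determines the whole portion. It thus determines the label, then the phrase, then the track. So at most $|V|=o(Rm)$ straight pairs end in $V$.

Altogether $o(Rm)$ pairs end at a heavy state, and the end of some phrase is a suitable time $t$.
\end{proof}

\subsection{Finalizing the proof of Theorem~\ref{thm:rank}}

Let $t$ be given by Lemma~\ref{lm:light}. Let $Z$ be the set of light states occupied at time $t$ by a track that has visited them before. Each state of $Z$ has a loop, namely the part of its track since the previous visit. A light state is visited by at most $\lambda+1$ tracks up to time $\lambda$, and by at most $h$ tracks afterwards. So the loops contain on average at most $h+\lambda+1$ states of $Z$, and Lemma~\ref{lm:loops} gives $|Z|=o(R)$.

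Hence at least $R/2$ tracks are, at time $t$, at a light state that they have not visited before. Let $\mathcal E$ be the set of edges that these tracks use at step $t$. Each of these edges lies on at most $h$ units, and its track does not use it before step $t$. We claim that $\mathcal E$ is a reserve for
\[
u=w(0,t-1],\qquad\alpha=w_t,\qquad v=w(t,t_2].
\]

Let $\delta'$ differ from $\delta$ on a set $\mathcal R\subseteq\mathcal E$ of at most $d$ edges. Let $s_0\in\{0,t_1\}$ and $s_0\leq s\leq T$. Consider the states whose path labeled $w(s_0,s]$ in $\delta$ uses an edge of $\mathcal R$, and classify them by the first such use. If it occurs within $2\lambda$ steps, we record the edge and the step. Otherwise the path is following a unit at that moment, and we record this unit.

There are at most $2d\lambda+dh=o(R)$ classes. Two paths of the same class meet before they use $\mathcal R$. So they have the same endpoint in $\delta$, and also the same endpoint in $\delta'$. It follows that the ranks of $w(s_0,s]$ in $\delta$ and in $\delta'$ differ by $o(R)$. It also follows that only $o(R)$ tracks use $\mathcal R$.

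In $\delta'$ we therefore have $|X|\leq2R+o(R)$, and $|X|-|X\alpha v|\leq R/M+o(R)$ by~\eqref{eq:window}. Since $w(t_1,t_2]$ is a factor of $v$, we also have $\rank(v)\leq\rho+o(R)$. This is (R1). The tracks that avoid $\mathcal R$ are unchanged, so at least $R/2-o(R)$ edges of $\mathcal E$ are available. This is (R2). Thus $\mathcal E$ is a reserve, contrary to our choice of $\delta$.

The extremal word therefore has $T\leq40M$ or $R\leq\sqrt n$, and in both cases $\Phi(w)\leq40Mn$. Consequently every short word $w'$ satisfies
\[
\rank(w')\leq\frac{40Mn\,\kappa(w')^\eps}{|w'|^{1-\eps}}\leq\frac{40Mn^{1+\eps}}{|w'|}.
\]
A longer word has a factor of length $\lfloor n^{1/2-\eps}\rfloor$, so its rank is at most $n^{1/2+3\eps}$. This proves Theorem~\ref{thm:rank} with $3\eps$ in place of $\eps$. \qed

\section{State complexity}\label{sec:final}

\subsection{Finalizing the proof of Theorem~\ref{thm:main}}

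For the upper bound, let $t=\lceil\sqrt n\,\rceil$. If $|w|=t$ and $S\subseteq[n]$, then
\[
\gamma(S,w)=Sw\cup\{q\,w(j,t]:j\in I\},
\]
where $I\subseteq[t]$ is the set of steps at which the added transition is used. Moreover $Sw\subseteq[n]w$. By Theorem~\ref{thm:rank}, w.h.p.\ every word of length $t$ has rank at most $n^{1/2+\eps/2}$. Fewer than $k^t$ sets are reached by shorter words. So the number of accessible sets is at most
\[
k^t+k^t\,2^t\,2^{n^{1/2+\eps/2}}\leq\exp(n^{1/2+\eps}).
\]

For the lower bound, suppose that $p$ is accessible from $i_0$. A shortest path from $i_0$ to $p$ shows that $\{p\}$ is accessible in the powerset automaton, and w.h.p.\ $p\in G$. Proposition~\ref{pro:reach} provides $2^{r/2}\geq\exp(\sqrt n/\log^7n)$ accessible subsets of $Y$. Their languages are distinct by Proposition~\ref{pro:separate}. \qed

\subsection{The expected state complexity}

We prove Theorem~\ref{thm:mean}. Only the lower bound needs a proof. We exhibit a shift register that appears with small probability, but whose number of configurations more than compensates.

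Condition on a set $F$ with $\emptyset\neq F\neq[n]$. Fix six distinct states $g,g',h,h',s,y_0$ with $g\notin F$ and $s\in F$. With probability $n^{-13}$, all of the following hold:
\begin{itemize}
\item $i_0=g$, $p=g'$ and $q=y_0$;
\item the letter $b$ exchanges $g$ with $g'$, exchanges $h$ with $h'$, and fixes $s$;
\item the letter $a$ sends $g,g',h$ to $g$, and sends $h',s$ to $s$.
\end{itemize}

Let $m$ be an odd integer with $m\sim10^{-4}n$, and let $r=\lfloor m/1000\rfloor$. Given the above, $y_0$ lies on a $b$-cycle $C$ of length $m$ with probability
\[
\frac1n\prod_{i=1}^{m-1}\Big(1-\frac{i+5}n\Big)\geq\frac1n\exp(-m^2/n).
\]
Condition on such a cycle. The $b$-orbit of a uniform state misses $C$ with probability at most $\sum_{j\geq0}(1-m/n)^j(j+6)/n=o(1)$. By Lemma~\ref{lm:weight}, $\E\sum_{y\in C}\pi(y)^2\leq2/m$. So, with probability at least $1/2$, we have $\pi(C)\geq0.9$ and $\sum_{y\in C}\pi(y)^2\leq10/m$. In that case, by the Cauchy--Schwarz inequality, any $r$ states of $C$ have total weight at most $0.1$.

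Now define $y_{i+1}=y_ia\bb$. As long as $y_0,\dots,y_i$ are distinct states of $C$ and $i<r$, the state $y_{i+1}$ is a new state of $C$ with conditional probability at least $0.8$. We require that $y_0,\dots,y_{r-1}$ be distinct states of $C$, and that $y_{r-1}a=h$. All our requirements hold with probability at least $n^{-O(1)}\exp(-m^2/n)\,0.8^r$.

Assume that they hold. Put $x_0=q$ and $x_i=y_{i-1}a$ for $1\leq i\leq r$, so that $x_r=h$ and $x_i\bb=y_i$ for $i<r$. Consider the words $z_0=\bb a$ and $z_1=\bb\,b^ma$. Both fix $s$, and both send $x_i$ to $x_{i+1}$ for $i<r$ without using the added transition. Since $m$ is odd, they differ on $g$ and $h$:
\[
\gamma(\{g\},z_0)=\gamma(\{h\},z_0)=\{g\},\qquad\gamma(\{g\},z_1)=\{g,x_0\},\qquad\gamma(\{h\},z_1)=\{s\}.
\]
Reading $z_{\sigma_1}\cdots z_{\sigma_r}$ from $\{g\}$ therefore leads to $\{g\}\cup\{x_{r-i}:\sigma_i=1\}$. For $i<r$, the word $z_0^{r-i}z_1z_0^{r+1}$ is accepted from $x_i$. It is rejected from $g$, and from every $x_j$ with $j<r$ and $j\neq i$. So these $2^r$ accessible sets are pairwise non-equivalent, and
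\[
\E[\stc(\A)]\geq n^{-O(1)}\exp(-m^2/n)\,1.6^r .
\]
We have $m^2/n\sim10^{-4}m$, while $r\log1.6\geq4\cdot10^{-4}m$. This concludes the proof. \qed

\section{Conclusion and discussion}

When the added transition is accessible and the giant contains both kinds of states, the state complexity is $\exp(n^{1/2+o(1)})$ with high probability. The same estimate holds for the number of accessible states in the powerset construction. The mean is exponential, so it says little about a typical input to this algorithm.

We have determined the exponent $1/2$, but not the exact order of $\log\stc(\A)$. We conjecture that it is $\Theta(\sqrt n)$, and our proofs give neither half of this conjecture. In the lower bound, each bit stored in a subset costs a cycle of logarithmic length, and further logarithms are lost in making the estimate uniform over these cycles. In the upper bound, the factor $n^{o(1)}$ comes mainly from the extremal argument, which is how we handle words that mix periodic and irregular parts. A natural next step would be to decide whether the largest rank of a word of length $\lceil\sqrt n\,\rceil$, divided by $\sqrt n$, is bounded in probability.

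\begin{thebibliography}{CDKN25}

\bibitem[ABP20]{ABP20}
L.~Addario-Berry, B.~Balle and G.~Perarnau.
Diameter and stationary distribution of random $r$-out digraphs.
\emph{Electron. J. Combin.}, 27(3):P3.28, 2020.

\bibitem[BC26]{BC26}
I.~Baburin and R.~Cotterell.
Towards a parametrized complexity of determinization.
arXiv:2611.10911, 2026.

\bibitem[CD17]{CD17}
X.~S.~Cai and L.~Devroye.
The graph structure of a deterministic automaton chosen at random.
\emph{Random Structures Algorithms}, 51(3):428--458, 2017. Theorem numbers refer to arXiv:1504.06238.

\bibitem[CDKN25]{CDKN25}
A.~Carayol, P.~Duchon, F.~Koechlin and C.~Nicaud.
Random deterministic automata with one added transition.
\emph{Log. Methods Comput. Sci.}, 21(1):11:1--11:33, 2025. Extended abstract in STACS 2023.

\bibitem[CP23]{CP23}
G.~Chapuy and G.~Perarnau.
Short synchronizing words for random automata.
In \emph{SODA 2023}. arXiv:2207.14108.

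\bibitem[CP26]{CP26}
G.~Chapuy and G.~Perarnau.
Composition of random functions and word reconstruction.
arXiv:2603.28936, 2026.

\bibitem[DFN14]{DFN14}
S.~De~Felice and C.~Nicaud.
On the average complexity of Brzozowski's algorithm for deterministic automata with a small number of final states.
In \emph{DLT 2014}.

\bibitem[Gru73]{Gru73}
A.~A.~Grusho.
Limit distributions of certain characteristics of random automaton graphs.
\emph{Math. Notes}, 14:633--637, 1973.

\bibitem[LZ76]{LZ76}
A.~Lempel and J.~Ziv.
On the complexity of finite sequences.
\emph{IEEE Trans. Inform. Theory}, 22(1):75--81, 1976.

\bibitem[Mar23]{Mar23}
A.~Martinsson.
Synchronizing random automata through repeated `a' inputs.
arXiv:2306.09040, 2023.

\bibitem[MW90]{MW90}
B.~D.~McKay and N.~C.~Wormald.
Uniform generation of random regular graphs of moderate degree.
\emph{J. Algorithms}, 11(1):52--67, 1990.

\bibitem[Nic16]{Nic16}
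C.~Nicaud.
Fast synchronization of random automata.
In \emph{APPROX/RANDOM 2016}, pages 43:1--43:12.

\bibitem[RS59]{RS59}
M.~O.~Rabin and D.~Scott.
Finite automata and their decision problems.
\emph{IBM J. Res. Develop.}, 3(2):114--125, 1959.

\end{thebibliography}

\end{document}
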